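\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent Proof:}{\hfill$\square$\medskip}

\def\R{\mathbb{R}}
\def\X{\mathcal{X}}
\def\E{\mathbf{E}}
\def\eps{\varepsilon}
\def\conv{\mathrm{conv}}
\def\dotp#1#2{\langle #1,#2\rangle}
\def\floor#1{\lfloor #1\rfloor}

\begin{document}

\title{\Large Bregman Voronoi Diagrams: A Short Proof of the Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bregman Voronoi diagram partitions a convex domain according to the nearest of $n$ sites, nearness being measured by a Bregman divergence. Nielsen, Boissonnat and Nock showed that, in fixed dimension $d$, the two one-sided diagrams have worst-case complexity $\Theta(n^{\floor{(d+1)/2}})$ and can be built in optimal time $\Theta(n\log n+n^{\floor{(d+1)/2}})$, and they bounded the symmetrized diagram by $O(n^d)$. The difficulty of this theorem lies in Chazelle's deterministic convex hull algorithm, which their proof invokes. In this paper, we give a self-contained and elementary proof. Its core is a short deterministic algorithm that intersects halfspaces in optimal time in any fixed dimension, without $\eps$-nets or $\eps$-approximations. The algorithm repeatedly doubles a sample, and one use of the Cauchy--Schwarz inequality shows that the losses of successive rounds do not accumulate. We also treat degenerate inputs and prove the lower bounds for every generator of the divergence.
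\end{abstract}

{\bf Categories and Subject Descriptors}: F.2.2 [{\bf Analysis of Algorithms and Problem Complexity}]: Geometrical problems and computations.

{\bf General Terms:} Algorithms, Theory

\section{Introduction and prior work}

Let $F$ be a strictly convex and differentiable function on an open convex set $\X\subseteq\R^d$, and write $x'=\nabla F(x)$. The {\em Bregman divergence} generated by $F$ is
\[ D_F(p\|q)=F(p)-F(q)-\dotp{q'}{p-q}, \]
which is positive for $p\neq q$. Given $n$ distinct {\em sites} in $\X$, we can measure how far a point $x$ is from a site $p$ by $D_F(x\|p)$, by $D_F(p\|x)$, or by their average $S_F(x,p)$. Grouping the points of $\X$ by their sets of nearest sites gives the Bregman Voronoi diagrams of the {\em first}, {\em second} and {\em third type}.

The central theorem of Nielsen, Boissonnat and Nock~\cite[Theorem~7]{nbn} determines the size and the construction time of the first two diagrams, and bounds those of the third. Their proof reduces each diagram to an intersection of halfspaces (see also~\cite{ew,nielsen}). This reduction takes three lines, and the work is done by two quoted results. One is McMullen's upper bound theorem, whose asymptotic form has a very short proof by Seidel~\cite{seidel95}. The other is Chazelle's theorem~\cite{chazelle} that $n$ halfspaces of $\R^D$ can be intersected deterministically in time $O(n\log n+n^{\floor{D/2}})$. A simpler proof must therefore deal with the latter.

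Simple algorithms reach this bound for $D\le 3$~\cite{ph}, for even $D$~\cite{seidel81}, and in expectation~\cite{cs}. For general $D$, the simplest deterministic algorithm we know of is the version of Chazelle's due to Br\"onnimann, Chazelle and Matou\v{s}ek~\cite{bcm}. Both insert the halfspaces in rounds, and both must avoid losing a constant factor per round. To do so, they follow a conditional expectation over the remainder of a random construction. This quantity is too expensive to evaluate, so it is estimated through $\eps$-approximations, with an error analysis that spans all the rounds. In~\cite{bcm}, this rests on a theory of product range spaces and sensitive approximations. In dimension three, Chan and Tsakalidis~\cite{ct} overcome a similar loss for shallow cuttings by using planar separators.

In this paper, we allow each round to lose a constant factor, and show that the loss corrects itself. Our contributions are the following:
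\begin{itemize}
\item We show that one round, planned without looking ahead, bounds the $2c$-th moment of the new conflict lists by a constant times the $c$-th moment of the old ones. As the number of vertices is bounded a priori, the normalized $c$-th moment obeys $y^+\le\gamma\sqrt{y}$, and so stays bounded. To our knowledge this argument is new. It replaces all the approximation machinery of~\cite{chazelle,bcm}.
\item We deduce the upper bounds for the three types of diagrams, with no general position assumption.
\item We prove the lower bounds for each generator $F$, by interpolation along skew segments. They do not follow from the existence of large polytopes alone, since the polytope must arise from the given $F$. The Euclidean case is due to Klee~\cite{klee}, and Gonska and Padrol~\cite{gp} obtain a closely related result for smooth strictly convex bodies by another method.
\end{itemize}

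The other ingredients are classical. Moments of conflict lists come from Clarkson and Shor~\cite{cs}, and geometric sampling by conditional expectations from Chazelle and Friedman~\cite{cf}. We borrow three short lemmas from Seidel, Chazelle and Megiddo, and prove them in full. We use without proof only linear-time median finding, radix sort, and textbook facts of convexity and topology.

Section~\ref{sec:elements} contains the three lemmas, and Section~\ref{sec:algo} the algorithm. Section~\ref{sec:bvd} turns to Bregman Voronoi diagrams and ends with the main result, Theorem~\ref{th:main}. Section~\ref{sec:conclusion} concludes.

\paragraph{Notations.} Dimensions are fixed, and hidden constants depend only on them. Algorithms run on a real RAM with arithmetic operations and sign tests. The values $F(p)$ and $p'$ at a site are available in constant time.

\section{Elements of polytope geometry\label{sec:elements}}

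We bound the number of vertices of a polytope in \S\ref{sec:count}, cover it by small pieces in \S\ref{sec:cover}, and approximate the conflict lists inside a piece in \S\ref{sec:brackets}.

Let $H$ be a set of $n$ affine functions on $\R^D$, where $D\ge2$, and let $k=\floor{D/2}$. For $R\subseteq H$, put
\[ P(R)=\{x\ |\ h(x)\ge0 \mbox{ for all } h\in R\}, \]
and let $V(R)$ be the vertex set of $P(R)$. We assume that $P(H)$ has non-empty interior, and that we are given a set $R_0\subseteq H$ of $D+1$ functions such that $P(R_0)$ is a simplex. All our sets $R$ contain $R_0$. The {\em conflict list} of a point $x$ is
\[ K(x)=\{h\in H\ |\ h(x)\le0\}. \]

Until \S\ref{sec:degenerate}, we assume that $H$ is {\em generic}: functions that vanish at a common point have linearly independent gradients. Then $P(R)$ is a simple polytope. At a vertex $v$, exactly $D$ functions vanish. They form the {\em basis} $B(v)=K(v)\cap R$. The faces through $v$ correspond to the subsets $I\subseteq B(v)$, the {\em face $I$} being the part of $P(R)$ where the functions of $I$ vanish.

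\subsection{Counting vertices\label{sec:count}}

\begin{lemma}[Seidel~\cite{seidel95}]\label{lem:count}
$|V(R)|=O(|R|^k)$.
\end{lemma}

\begin{proof}
Choose a linear height function that is injective on $V(R)$. Among the $D$ edges at a vertex $v$, at least $D-k$ go up, or at least $D-k$ go down. These edges span a face $I$ with $|I|\le k$, of which $v$ is the lowest or the highest vertex. There are $O(|R|^k)$ such sets $I$, and each accounts for at most two vertices.
\end{proof}

\subsection{Covering a polytope\label{sec:cover}}

The next construction is essentially the {\em geode} of Chazelle~\cite{chazelle}. On each face $I$, choose a vertex $a(I)$ with a shortest conflict list. For $v\in V(R)$, define
\[ \Delta_v=\conv\{a(I)\ |\ I\subseteq B(v)\},\qquad L_v=\bigcup_{I\subseteq B(v)}K(a(I)). \]
Given the vertices with their bases and conflict lists, a radix sort of the pairs $(I,v)$ yields all these objects in time $O(n+\sum_v|K(v)|)$.

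\begin{lemma}\label{lem:cover}
The sets $\Delta_v$ cover $P(R)$, and $K(x)\subseteq L_v$ for every $x\in\Delta_v$. Moreover, $|L_v|\le2^D|K(v)|$ and $|L_v\cap R|\le2^DD$.
\end{lemma}

\begin{proof}
We show, by induction on the dimension of the face $I$, that each of its points $x$ lies in $\conv\{a(J)\ |\ I\subseteq J\subseteq B(v)\}$ for some vertex $v$ of that face. This is clear if $x=a(I)$. Otherwise, the ray from $a(I)$ through $x$ leaves the face at a point of a proper subface, and we apply the induction hypothesis to that point. The case $I=\emptyset$ gives the covering.

A function that is positive at all the points $a(I)$, $I\subseteq B(v)$, is positive on $\Delta_v$. Hence $K(x)\subseteq L_v$. Finally, $v$ lies on each face $I\subseteq B(v)$, so $|K(a(I))|\le|K(v)|$, and $|K(a(I))\cap R|=D$.
\end{proof}

\subsection{Bracketing conflict lists\label{sec:brackets}}

The following lemma is the pairing argument from Megiddo's linear programming algorithm~\cite{megiddo}. The value of the exponent $b$ will not matter.

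\begin{lemma}\label{lem:brackets}
There is an integer $b=b(D)$ with the following property. Given a non-empty $L\subseteq H$ and $s\ge1$, we can compute in time $O(s^b|L|)$ a family of $O(s^b)$ pairs $(A,U)$ of disjoint subsets of $L$, with $|U|\le|L|/s$, such that every $x\in\R^D$ satisfies
\[ A\subseteq K(x)\cap L\subseteq A\cup U \]
for at least one pair.
\end{lemma}

\begin{proof}
A {\em pattern} assigns a sign ($-$, $0$ or $+$) to some functions of a list and leaves the others undecided. A point {\em fits} the pattern if the assigned signs are correct at that point. We claim that, for $m$ linear forms in $q$ variables, we can find in time $O(m)$ a constant number of patterns, each deciding at least $\alpha_qm$ forms, such that every point fits one of them. Here $\alpha_1=1$ and $\alpha_q=\alpha_{q-1}^2/6$.

The claim is trivial if $q=1$ or $m\le3$. If at least half of the forms do not involve $x_1$, apply induction to those. Otherwise, scale the forms involving $x_1$ so that they read $x_1+ax_2+\cdots$. Let $\mu$ be the median of the coefficients $a$. Taking $x_1+\mu x_2$ as the new first variable makes this median zero. We can then form at least $m/6$ disjoint pairs $(\ell,\bar\ell)$ whose coefficients satisfy $a\le0\le\bar a$. For each pair, $u=\bar\ell-\ell$ is free of $x_1$, and $w=(1-\lambda)\ell+\lambda\bar\ell$ is free of $x_2$ for some $\lambda\in[0,1]$. We have
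\[ \ell=w-\lambda u,\qquad\bar\ell=w+(1-\lambda)u. \]
In at least one of these sums, the two terms do not have opposite signs. Thus the signs of $u$ and $w$ determine the sign of $\ell$ or of $\bar\ell$. Apply induction to the forms $u$ and then, for each resulting pattern, to the forms $w$ of the pairs whose $u$ is decided. This proves the claim.

Now view the functions of $L$ as linear forms in $D+1$ variables. Apply the claim to $L$, then to the undecided functions of each pattern, and so on. After $O(\log s)$ levels, at most $|L|/s$ functions are undecided. The recursion tree has bounded degree, hence $O(s^b)$ nodes for some constant $b$, and each node costs $O(|L|)$. At a leaf, let $A$ consist of the functions with sign $-$ or $0$, and $U$ of the undecided ones.
\end{proof}

\section{Intersecting halfspaces\label{sec:algo}}

We describe one round of the algorithm in \S\ref{sec:round}, iterate it in \S\ref{sec:doubling}, and remove the genericity assumption in \S\ref{sec:degenerate}.

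If each function is sampled with probability $\rho$, conflict lists should have length about $1/\rho$. We measure the departure from this ideal by the moments
\[ W_j(R,\rho)=\sum_{v\in V(R)}\bigl(1+\rho|K(v)|\bigr)^j. \]
We fix $c=b+1$. The vertices of $P(R)$ are always stored with their bases and conflict lists.

\subsection{One round\label{sec:round}}

\begin{lemma}\label{lem:round}
Given $V(R)$ and $\rho\in(0,1]$, we can compute deterministically, in time $O(n+W_c(R,\rho)/\rho)$, a set $R^+\supseteq R$ and its vertex set $V(R^+)$ such that
\[ |R^+|\le|R|+2\rho n\qquad\mbox{and}\qquad W_{2c}(R^+,\rho)=O\bigl(W_c(R,\rho)\bigr). \]
If $\rho=1$, then $R^+=H$.
\end{lemma}

\begin{proof}
Write $t_v=1+\rho|K(v)|$ and $W=W_c(R,\rho)=\sum_vt_v^{b+1}$.

{\em Brackets.} By Lemma~\ref{lem:cover}, $|L_v|\le2^Dt_v/\rho$. Apply Lemma~\ref{lem:brackets} to each $L_v$ with $s=2^Dt_v$, and call the resulting triples $\beta=(v,A,U)$ {\em brackets}. A vertex $v$ has $O(t_v^b)$ brackets, each with $|U|\le1/\rho$. The time spent is $O(n+W/\rho)$, and the total size of the brackets is $O(W/\rho)$.

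{\em Choosing the sample.} For $T\subseteq H$, define
\[ Z_\beta(T)=2^{|U\cap T|-|A\cap T|},\qquad\Phi(T)=\sum_\beta t_v\,(2+\rho|A|)^{2c}\,Z_\beta(T). \]
If $T$ contains each function independently with probability $\rho$, then
\[ \E Z_\beta=(1+\rho)^{|U|}(1-\rho/2)^{|A|}\le e^{1-\rho|A|/2}. \]
Since $(2+z)^{2c}e^{-z/2}$ is bounded for $z\ge0$, we get $\E\Phi=O(\sum_\beta t_v)=O(W)$.

The variable $\Phi(T)/\E\Phi+|T|/(\rho n)$ has mean $2$. Decide for each $h\in H$ in turn whether $h\in T$, so that the conditional expectation of this variable never increases. (If $\rho=1$, take $T=H$.) The conditional expectation of $Z_\beta$ is a product of positive factors, one for each member of $A\cup U$. We store these products, so that deciding $h$ takes constant time plus constant time per bracket containing $h$. In time $O(n+W/\rho)$, we obtain a set $T$ with
\[ |T|\le2\rho n\qquad\mbox{and}\qquad\Phi(T)=O(W). \]
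Put $R^+=R\cup T$.

{\em Finding the vertices.} Call a bracket {\em live} if $|A\cap R^+|\le D$. For each live bracket, try all $D$-element subsets of $(A\cup U)\cap R^+$. If a subset has a unique common zero $x$, if $x\in\Delta_v$, and if no function of $L_v\cap R^+$ is negative at $x$, then report $x$. As $K(x)\subseteq L_v$, a reported point is a vertex of $P(R^+)$, and scanning $L_v$ gives its conflict list. A trial costs $O(t_v/\rho)$.

Conversely, let $x\in V(R^+)$. Then $x\in P(R)$, so by Lemmas~\ref{lem:cover} and~\ref{lem:brackets} there is a bracket with $x\in\Delta_v$ and $A\subseteq K(x)\subseteq A\cup U$. Since $K(x)\cap R^+$ is the basis of $x$, this bracket is live and reports $x$. For this bracket,
\begin{equation}\label{eq:load}
1+\rho|K(x)|\le2+\rho|A|.
\end{equation}

{\em Counting.} A live bracket has $|A\cap T|\le D$, and $|L_v\cap R|\le2^DD$. Its number of trials is therefore at most
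\[ 2^{|L_v\cap R|}\,2^{|A\cap T|+|U\cap T|}\le2^{2^DD}\,4^D\,Z_\beta(T)=O(Z_\beta(T)). \]
Hence all the trials together take time $O(\Phi(T)/\rho)=O(W/\rho)$, and a radix sort of the bases removes duplicates in time $O(n+W)$. Charging each new vertex to a bracket that reports it and satisfies Eq.~\ref{eq:load}, we also get $W_{2c}(R^+,\rho)=O(\Phi(T))=O(W)$.
\end{proof}

\subsection{Doubling the sample\label{sec:doubling}}

The algorithm starts with $R=R_0$ and $\rho=2^{-\lceil\log_2n\rceil}$. It applies Lemma~\ref{lem:round}, replaces $R$ by $R^+$, doubles $\rho$, and repeats. It stops after the round with $\rho=1$, when $R=H$.

\begin{theorem}\label{th:generic}
For generic $H$, this algorithm finds the vertices of $P(H)$ in time $O(n\log n+n^k)$.
\end{theorem}

\begin{proof}
In every round, $\rho n\ge1/2$ and $|R^+|\le D+1+4\rho n$. By Lemma~\ref{lem:count}, $|V(R^+)|=O((\rho n)^k)$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:round} give
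\[ W_c(R^+,2\rho)\le2^c\,W_c(R^+,\rho)\le2^c\sqrt{|V(R^+)|\;W_{2c}(R^+,\rho)}=O\Bigl(\sqrt{(\rho n)^k\,W_c(R,\rho)}\Bigr). \]
Let $y=W_c(R,\rho)/(\rho n)^k$, and let $y^+$ be the same quantity in the next round. We have shown that
\[ y^+\le\gamma\sqrt{y} \]
for a constant $\gamma$. The initial value $y_0$ is $O(1)$, because there are $D+1$ vertices and $\rho n\le1$. By induction, $y\le\max(y_0,\gamma^2)$ in all rounds. A round thus costs $O(n(\rho n)^{k-1})$. These costs add up to $O(n\log n)$ if $k=1$, and to $O(n^k)$ if $k\ge2$.
\end{proof}

\subsection{Degenerate inputs\label{sec:degenerate}}

We now drop the genericity assumption, using the usual symbolic perturbation (see~\cite{em}). A {\em chain} is a sequence of non-empty faces, each strictly containing the next. The chains include all faces and all incidences.

\begin{theorem}\label{th:polytope}
For any $H$, generic or not, the polytope $P=P(H)$ has $O(n^k)$ chains, and they can be listed deterministically in time $O(n\log n+n^k)$.
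\end{theorem}

\begin{proof}
{\em Perturbing.} Add $\eps^i$ to the $i$-th function, and call the new polytope $P_\eps$. The new functions are generic for all small $\eps>0$. Indeed, a minimal linear dependency, with coefficients $\lambda_i$, among the gradients of functions with a common zero forces $\sum\lambda_i\eps^i$ to equal a fixed constant, and there are finitely many such dependencies up to scaling. We run the algorithm with $\eps$ as a symbol. Each test involving $\eps$ is the sign of a rational expression of constant size in the coefficients of $O(1)$ functions. (In Lemma~\ref{lem:brackets}, each use of the claim starts afresh from functions of $L$.) This sign is read off the lowest-order terms in constant time.

{\em Recovering the faces.} As $\eps\to0$, a vertex $v$ of $P_\eps$ tends to a vertex $v^0$ of $P$. For $I\subseteq B(v)$, let $P_I$ be the face of $P$ where the unperturbed functions of $I$ vanish. It contains $v^0$. We claim that
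\begin{quote}
$(*)$ the non-empty faces of $P_I$ are exactly the $P_J$, where $J\supseteq I$ is a face of $P_\eps$.
\end{quote}
Each such $P_J$ is clearly a face of $P_I$. Conversely, let $G$ be a non-empty face of $P_I$. Take a linear function $\psi$ minimized over $P$ exactly on $G$, and let $\varphi$ be the sum of the linear parts of the functions of $I$. For small $\delta>0$, the function $\varphi+\delta\psi$ is minimized over $P$ exactly on $G$, and over $P_\eps$ exactly on some face $J\supseteq I$. It is then a combination, with positive coefficients, of the linear parts of the functions of $J$. So its minimizers over $P$ form $P_J$, and $G=P_J$.

Applying $(*)$ repeatedly, from $P_\emptyset=P$, shows that every chain of $P$ comes from a chain of subsets of a single basis $B(v)$. By Lemma~\ref{lem:count}, there are $O(n^k)$ of these.

{\em Removing repetitions.} It remains to recognize equal faces $P_I$. The vertices $v$ with a given limit $u$ induce a connected subgraph of $P_\eps$, since they are the vertices below some level of a linear function minimized over $P$ only at $u$. A graph search therefore numbers the vertices of $P$. By $(*)$, the vertices of $P_I$ are the $v^0$ with $I\subseteq B(v)$. Scan them in the order of their numbers and extract an affine basis greedily. This tuple of at most $D+1$ numbers depends only on the face $P_I$, and determines it. With radix sort, computing these tuples and removing the repeated faces and chains takes time $O(n^k)$.
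\end{proof}

\section{Bregman Voronoi diagrams\label{sec:bvd}}

We reduce the three diagrams to Theorem~\ref{th:polytope} in \S\ref{sec:types}, prove the lower bounds in \S\ref{sec:lower}, and collect the results in \S\ref{sec:main}.

\subsection{Reduction to polytopes\label{sec:types}}

The reduction of~\cite{nbn} amounts to three identities, all immediate from the definition:
\begin{align*}
D_F(x\|p)&=F(x)+\bigl[\dotp{p}{p'}-F(p)-\dotp{p'}{x}\bigr],\\
D_F(p\|x)&=\dotp{x}{x'}-F(x)+\bigl[F(p)-\dotp{p}{x'}\bigr],\\
2S_F(x,p)&=\dotp{x}{x'}+\bigl[\dotp{p}{p'}-\dotp{p'}{x}-\dotp{p}{x'}\bigr].
\end{align*}
Only the term in square brackets depends on the site. It is an affine function $f_p$ of $y=x$, $y=x'$ and $y=(x,x')$ respectively. Each Bregman Voronoi diagram is thus the preimage under $x\mapsto y$ of an {\em affine diagram}: the partition of $\R^m$, with $m=d$, $d$ or $2d$, according to which functions $f_p$ are smallest.

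We follow~\cite{nbn} in what is counted and computed. A {\em face} is a non-empty set formed by all the points with a given set of nearest sites, so a curved face counts once, whether or not it is connected. A diagram is represented by the faces and incidences of its affine diagram, together with the explicit map $x\mapsto y$.

\begin{lemma}\label{lem:affine}
The affine diagram of $n$ distinct affine functions $f_i$ on $\R^m$ has $O(n^{\floor{(m+1)/2}})$ faces and incidences. It can be computed deterministically in time $O(n\log n+n^{\floor{(m+1)/2}})$.
\end{lemma}

\begin{proof}
Let $a_i$ be the gradient of $f_i$. We may assume that the $a_i$ affinely span $\R^m$. Otherwise, subtract $f_1$ from all the functions and restrict them to the span of the $a_i-a_1$. The original diagram is the product of the new one with a linear subspace, and the case $m=0$ is trivial.

The faces of the diagram are the projections of the relatively open proper faces of $Q=\{(y,z)\ |\ z\le f_i(y)\mbox{ for all }i\}$. This polyhedron is the section $w=1$ of the full-dimensional cone of $\R^{m+2}$ on which the forms
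\[ h_0=w,\qquad h_i=\dotp{a_i}{y}+f_i(0)\,w-z\quad(1\le i\le n) \]
are non-negative. Let $R_0$ consist of $h_0$ and $m+1$ forms $h_i$ with affinely independent $a_i$. These forms are a basis, so the hyperplane where they sum to $1$ meets each ray of the cone once, and they cut out a simplex in it. The section of the cone by this hyperplane is a polytope $P(H)$ of dimension $D=m+1$. The faces of $Q$ correspond to the faces of $P(H)$ not contained in $w=0$. Apply Theorem~\ref{th:polytope}.
\end{proof}

Observe that the chains also give a barycentric subdivision of $P(H)$. Restricting the diagram to $\X$, or mapping it back from the $y$-space, can therefore be done on $O(n^{\floor{(m+1)/2}})$ pieces of constant size.

\subsection{Lower bounds\label{sec:lower}}

We treat the first two types together. In both, $f_p(y)=G(u)-\dotp{u}{y}$ for some function $G$, where $(u,y)=(p',x)$ for the first type and $(u,y)=(p,x')$ for the second. We identify a site with its coordinate $u$.

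The gradient of a differentiable convex function on an open set is continuous~\cite[Corollary~25.5.1]{rock}, and $\nabla F$ is injective by strict convexity. By invariance of domain, $\nabla F$ is a homeomorphism onto an open set. So $u$ and $y$ range over open sets $\mathcal U$ and $\mathcal Y$, and the map $g:\mathcal U\to\mathcal Y$ that sends the $u$-coordinate of a point to its $y$-coordinate is continuous. The positivity of $D_F$ reads
\begin{equation}\label{eq:tangent}
G(\bar u)>G(u)+\dotp{g(u)}{\bar u-u}\qquad\mbox{for distinct }u,\bar u\in\mathcal U.
\end{equation}
After translating $u$ and $y$ and subtracting an affine function from $G$, we may assume that $0\in\mathcal U$, $g(0)=0$ and $G(0)=0$. Eq.~\ref{eq:tangent} then gives $0\le G(u)\le\dotp{g(u)}{u}$, whence $G(u)=o(\|u\|)$.

\begin{lemma}\label{lem:lower}
Let $k=\floor{(d+1)/2}$. For every $F$, every $n$ and each of the first two types, there are $n$ sites whose diagram has at least $\floor{n/k}^k$ faces in $\X$.
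\end{lemma}

\begin{proof}
As $2k\le d+1$, there are affinely independent points $e_1,\dots,e_{2k}$ in $\R^d$. For small $\delta>0$, the $k$ disjoint segments $\sigma_j=[\delta e_{2j-1},\delta e_{2j}]$ lie in $\mathcal U$. Place the $n$ sites on them, at least $\floor{n/k}$ on each.

Pick any one site $u_j$ on each $\sigma_j$. We seek an affine function $u\mapsto\dotp{u}{y}+z$ that agrees on $\sigma_j$, for every $j$, with the tangent function $u\mapsto G(u_j)+\dotp{g(u_j)}{u-u_j}$. This prescribes its values at the $2k$ points $\delta e_i$, and these values are $o(\delta)$, uniformly in the choice of the $u_j$. The linear map $(y,z)\mapsto(\dotp{e_i}{y}+z)_{i\le2k}$ is onto. Applying a fixed right inverse to the prescribed values divided by $\delta$, we obtain a solution with $y=o(1)$. Hence $y\in\mathcal Y$ once $\delta$ is small enough.

By Eq.~\ref{eq:tangent}, every site $u$ satisfies $G(u)-\dotp{u}{y}\ge z$, with equality exactly for $u_1,\dots,u_k$. These are therefore the nearest sites of $y$, and different choices give different faces.
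\end{proof}

\begin{lemma}\label{lem:sort}
For every $F$, computing a diagram of the first or second type requires $\Omega(n\log n)$ sign tests in the worst case. The same holds for the third type when $d=1$.
\end{lemma}

\begin{proof}
Take sites $u_i=s_ie$ on a short segment through the origin. The functions $G(u_i)-s_i\dotp{e}{y}$ depend only on $\dotp{e}{y}$, and by Eq.~\ref{eq:tangent} each is the unique smallest one at $g(u_i)$. The cells are thus parallel slabs, ordered like the $s_i$. The $n!$ labellings of the sites give $n!/2$ different adjacency graphs, which takes $\log_3(n!/2)$ tests to tell apart.

For the third type with $d=1$, the quantity $2S_F(x,p)=(x-p)(x'-p')$ increases strictly as $p$ moves away from $x$ on either side. Consecutive sites therefore have adjacent cells, and the diagram lets us sort the sites with $O(n)$ further comparisons.
\end{proof}

\subsection{The main theorem\label{sec:main}}

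Lemma~\ref{lem:affine}, with $m=d$ and $m=2d$, gives the upper bounds below. Lemmas~\ref{lem:lower} and~\ref{lem:sort} give the lower bounds.

\begin{theorem}\label{th:main}
Let $F$ be any strictly convex and differentiable function on a non-empty open convex subset of $\R^d$, and consider sets of $n$ sites, not necessarily in general position.
\begin{enumerate}
\item For the first and second types, the worst-case complexity of the diagram is $\Theta(n^{\floor{(d+1)/2}})$. A deterministic algorithm builds it in time $O(n\log n+n^{\floor{(d+1)/2}})$, and this is optimal in the worst case.
\item For the third type, the complexity is $O(n^d)$. A deterministic algorithm builds the diagram in time $O(n^d)$ if $d\ge2$, and in optimal time $O(n\log n)$ if $d=1$.
\end{enumerate}
\end{theorem}

This is Theorem~7 of~\cite{nbn}, with one correction. The time $O(n^d)$ for the third type is stated there without excluding $d=1$, where Lemma~\ref{lem:sort} shows that it cannot hold for unsorted sites.

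\section{Conclusion\label{sec:conclusion}}

We have derived the optimal bounds for Bregman Voronoi diagrams from first principles. The step that previously required the machinery of deterministic $\eps$-approximations now consists of Lemma~\ref{lem:round} and the recurrence $y^+\le\gamma\sqrt y$. Since Theorem~\ref{th:polytope} and Lemma~\ref{lem:affine} do not involve $F$, the same algorithm builds power diagrams and weighted Bregman Voronoi diagrams.

The hidden constants grow very quickly with the dimension, and we make no claim of practical efficiency. It would be interesting to know whether the same self-correction simplifies other derandomized constructions, such as shallow cuttings in higher dimensions.

\end{document}
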